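# A short proof that maximally recoverable grid codes exist over fields of polynomial size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brakensiek, Dhar and Gopi constructed maximally recoverable codes on an $m\times n$ grid, with one parity check per row and column and $h$ global checks, over fields of size at most $2(2mn)^{m+h-2}$. We give a self-contained proof in under a page, over a field half as large as theirs. Taking square roots reduces any bad codeword to a 0/1 array, and one power-sum computation rules out such an array. The same reduction gives field size $n^{m-1}$ for $h\le2$, and $n^{m+h-2}$ for $n\ge2^{m-1}$. (In these bounds $n$ is a power of two.) A separate section reproves and extends their general lower bound.

## 1. Introduction

Fix $m,n\ge2$ and $h\ge1$. An $m\times n$ array over a field is *balanced* if every row and every column sums to zero. A *grid code* consists of the balanced arrays satisfying $h$ further linear equations, called global checks.

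A code *corrects* a set $E$ of cells if no nonzero codeword is supported in $E$. It is *maximally recoverable* (MR) if it corrects every set that is corrected by some grid code with the same $m,n,h$, over any field.

Given a label $\gamma_e\in\mathbb F_q$ for each cell $e$, where $q$ is a power of two, let $C_h(\gamma)$ be the set of balanced arrays $x$ with

$$
\sum_e\gamma_e^{2^k}x_e=0\qquad(0\le k<h). \tag{1}
$$

This is called a *Gabidulin construction* in [BDG]. We write $C_0(\gamma)$ for the set of all balanced arrays. Throughout, $M$ and $N$ are the least powers of two with $M\ge m$ and $N\ge n$.

**Theorem 1.** *For every power of two $q\ge(MN)^{m+h-2}$, the explicit labels (2) below make $C_h(\gamma)$ an MR grid code over $\mathbb F_q$.*

### Previous results

Grid codes were introduced by Gopalan et al. [GHK+]; see [BG] for a survey. For $m\le n$, the earlier field sizes were $n^{O(n)}$ for fixed $h$ [GHJY, GHK+], $2^{O(n)}$ for $h=1$ [KLR], and $2^{(m-1)(n-1)}$ for all $h$ [HPYW].

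The main construction of Brakensiek, Dhar and Gopi [BDG, Theorems 2 and 16] is polynomial in $n$ for fixed $m,h$. When $n$ is a power of two, it gives an MR Gabidulin construction with

$$q=2(Mn)^{m+h-2}\le2(2mn)^{m+h-2}.$$

Theorem 1 contains this statement for all parameters. They also obtain $q=n^{m-1}$ for $h=1$, improved to $n^{1+o(1)}$ in odd characteristic when $m=3$. Their general lower bound is $q=\Omega(n^{h-1}/h^{2h-1})$ for $h\ge3$ and $m\ge(h-1)^2$. I know of no later simplification or improvement of these results.

### What is new

The proof in [BDG] quotes three results: the characterization of correctable patterns from [HPYW], the Moore determinant criterion, and the BCH bound. Ours quotes none. It also replaces each of their three main steps.

1. They reduce the parity check matrix by column operations to a determinant of fundamental-cycle sums, which is then a Moore determinant (Propositions 7 and 9). We apply the map $x\mapsto x+\sqrt x$ to a single codeword.
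2. They bound the union of $h$ fundamental cycles by pruning a spanning tree (Proposition 11). We need only bound the support of one codeword, which takes one inequality.
3. They first obtain the exponent $m+h-1$, then lower it by a second construction with a zero row and a case analysis (Theorems 15 and 16). We give cell $(i,j)$ the evaluation point $s_i+t_j$. The row and column checks then make the first two power sums vanish, and the exponent $m+h-2$ comes out directly.

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 contain additional results and are not needed for it.

**Credit.** Checks of the form (1) come from Gabidulin codes. They were used with odd-power (BCH) labels for locally recoverable codes in [GHJY]. The step "scale a coordinate to 1 and subtract a conjugate" is Artin's classical argument from Galois theory. The power-sum computation is the usual one behind the BCH bound.

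## 2. Proof of Theorem 1

View cell $(i,j)$ as an edge joining row $i$ to column $j$. Call a set of cells *$h$-admissible* if it is a forest together with at most $h$ further edges.

Only $h$-admissible sets can be corrected. Indeed, let $T$ be a spanning forest of a set $E$, and consider arrays supported in $E$. A component with $v$ vertices imposes $v$ row and column equations. One is redundant, since its row sums and its column sums have the same total. So the codewords supported in $E$ are defined by at most $|T|+h$ equations in $|E|$ unknowns, and correcting $E$ requires $|E|\le|T|+h$.

It therefore suffices to correct every $h$-admissible set. Call a set of cells *even* if it has an even number of cells in each row and each column.

**Lemma 2.** *If $C_h(\gamma)$ fails to correct some $h$-admissible set, then there is a nonempty even set $Z$ with*

$$\sum_{e\in Z}\gamma_e=0\qquad\text{and}\qquad|Z|\le2(r+h-1),$$

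*where $r$ is the number of rows that $Z$ meets.*

*Proof.* Take the least $\ell\ge0$ such that some nonzero $x\in C_\ell(\gamma)$ is supported in $T\cup S$, with $T$ a forest and $|S|\le\ell$. By hypothesis, $\ell\le h$. The support of $x$ has no vertex of degree one, so it is not a forest. Hence $x_f\ne0$ for some $f\in S\setminus T$, and in particular $\ell\ge1$. Scale $x$ so that $x_f=1$.

The square root is an automorphism of $\mathbb F_q$. Applying it to the equations satisfied by $x$ shows that the entrywise square root $\sqrt x$ is balanced and satisfies (1) for $0\le k<\ell-1$. Thus $x+\sqrt x$ lies in $C_{\ell-1}(\gamma)$. It is supported in $T\cup(S\setminus\{f\})$, so it is zero by the minimality of $\ell$.

Every entry of $x$ is therefore 0 or 1. Its support $Z$ is even, and the check $k=0$ gives $\sum_{e\in Z}\gamma_e=0$. If $Z$ meets $r$ rows and $c$ columns, then

$$2c\le|Z|\le|Z\cap T|+h\le r+c-1+h.$$

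So $c\le r+h-1$, and $|Z|\le2(r+h-1)$. ∎

**The labels.** Put $d=m+h-2$ and $K=\mathbb F_{MN}$. Using bases over $\mathbb F_2$, write the elements of $K$ and $\mathbb F_q$ as bit strings.

Let $s_i\in K$ hold $i-1$ in its first $\log_2M$ bits, and let $t_j\in K$ hold $j-1$ in its last $\log_2N$ bits, with zeros elsewhere. The $mn$ elements $u_{ij}=s_i+t_j$ are distinct. Set

$$
\gamma_e=\bigl(u_e^3,\;u_e^5,\;\dots,\;u_e^{2d+1}\bigr)\in K^d. \tag{2}
$$

Since $q\ge|K|^d$, we may regard $K^d$ as an additive subgroup of $\mathbb F_q$ by concatenating the strings and padding with zeros.

*Proof of Theorem 1.* Suppose some $h$-admissible set is not corrected, and take $Z$ from Lemma 2. Then $|Z|\le2(m+h-1)=2d+2$. Consider the power sums $p_k=\sum_{e\in Z}u_e^k\in K$, where $0^0=1$.

- We have $p_0=p_1=0$, because $|Z|$ is even and each $s_i$ and $t_j$ occurs an even number of times in $p_1$.
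- We have $p_3=p_5=\dots=p_{2d+1}=0$, because the labels on $Z$ sum to zero.
- We have $p_{2k}=p_k^2$, because the characteristic is two.

So $p_k=0$ for $0\le k\le2d+1$. Fix $f\in Z$. The polynomial $P(X)=\prod_{e\in Z\setminus\{f\}}(X-u_e)$ has degree at most $2d+1$, and hence

$$0=\sum_{e\in Z}P(u_e)=P(u_f)\ne0,$$

a contradiction. ∎

## 3. Smaller fields from the same lemma

**Proposition 3.** *Let $q$ be a power of two. There is an explicit MR code $C_h(\gamma)$ over $\mathbb F_q$ in each of these cases:*

*(a) $h\le2$ and $q\ge N^{m-1}$;*

*(b) $q\ge\max(N,2^{m-1})^{m+h-2}$.*

For $h=1$, part (a) is [BDG, Theorem 13]. The new observation is that the same labels work for $h=2$, which lowers the exponent of $n$ from $m$ to $m-1$. For example, on a $3\times16$ grid with two global checks, the field size drops from $2^{19}$ to $2^8$.

Part (b) removes the factor $M^{m+h-2}$ once $n\ge2^{m-1}$. Its labels adapt the product labels of [GHJY].

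*Proof.* In each part we embed the labels additively in $\mathbb F_q$ and rule out a set $Z$ as in Lemma 2.

(a) Choose distinct $t_1,\dots,t_n\in\mathbb F_N$. For $i<m$, let $\gamma_{ij}\in\mathbb F_N^{m-1}$ have $t_j$ in position $i$ and zeros elsewhere. Let $\gamma_{mj}=0$.

Put $\sigma_i=\sum_{j:(i,j)\in Z}t_j$. The labels on $Z$ sum to zero, so $\sigma_i=0$ for $i<m$. The columns of $Z$ are even, so $\sum_i\sigma_i=0$, and $\sigma_m=0$ too. Hence no row contains exactly two cells of $Z$, and

$$4r\le|Z|\le2(r+h-1)\le2r+2.$$

This gives $r\le1$. But a nonempty even set meets at least two rows.

(b) Let $K$ be the field of order $\max(N,2^{m-1})$, and let $d=m+h-2$. Choose distinct $t_1,\dots,t_n\in K$. Choose $b_1,\dots,b_{m-1}\in K$ linearly independent over $\mathbb F_2$, and put $b_m=0$. Set

$$\gamma_{ij}=(b_it_j,\;b_it_j^2,\;\dots,\;b_it_j^d)\in K^d.$$

Put $y_j=\sum_{i:(i,j)\in Z}b_i$. A column that meets $Z$ does so in some row $i<m$, so $y_j\ne0$ exactly when column $j$ meets $Z$. There are between $1$ and $|Z|/2\le d+1$ such columns.

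We also have $\sum_jy_jt_j^k=0$ for $0\le k\le d$. For $k=0$ this holds because the rows of $Z$ are even, and for $k\ge1$ because the labels sum to zero. So $\sum_jy_jP(t_j)=0$ whenever $\deg P\le d$. Taking $P$ to vanish at all but exactly one of the $t_j$ with $y_j\ne0$ gives a contradiction. ∎

## 4. The lower bound

**Theorem 4.** *Suppose that either*

*(i) $k=h-1\ge2$ and $m\ge k^2$, or*

*(ii) $k=h$ and $m\ge k^2+1$.*

*Put $L=\lfloor n/(k(k+1))\rfloor$. If an MR grid code exists over $\mathbb F_q$, of any characteristic, then $q\ge(L^k-1)/k$.*

Case (i) gives [BDG, Theorem 22], whose proof yields $q\ge L^k/k-4$. We follow their strategy, and we include the random-hyperplane argument of Gopi, Guruswami and Yekhanin [GGY] in place of the lemma they quote. Case (ii) uses paths instead of cycles and appears to be new. It raises the exponent of $n$ from $h-1$ to $h$ when $m>h^2$.

*Proof.* We may assume $L\ge1$. Section 2 exhibits a grid code that corrects all $h$-admissible sets, so every MR code corrects them.

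Fix rows $a$ and $b$, equal in case (i) and distinct in case (ii). A *route* consists of rows $a=i_0,i_1,\dots,i_k=b$ and blocks $J_1,\dots,J_k$ of $L$ columns each. Choose $k+1$ routes whose $k^2-1$ interior rows are distinct from each other and from $a,b$, and whose $k(k+1)$ blocks are disjoint.

Each route carries $R=L^k$ arrays $w$, obtained as follows. For $1\le l\le k$, choose $j_l\in J_l$, and put $+1$ at $(i_{l-1},j_l)$ and $-1$ at $(i_l,j_l)$. All other entries are zero. The support of $w$ is a cycle through $a$ in case (i), and a path from $a$ to $b$ in case (ii).

Let $\phi(w)\in\mathbb F_q^{k+1}$ list the values of the $h$ global checks on $w$, followed in case (ii) by the sum of row $a$. All row and column sums of $w$ vanish, except that in case (ii) rows $a$ and $b$ have opposite sums. So any linear combination of these arrays that lies in $\ker\phi$ is a codeword.

Now take either two different arrays from one route, or one array from each route. Each chosen array uses a cell that the others do not, so they are linearly independent. Their joint support is $h$-admissible:

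- For two arrays from one route, the first support is a cycle in case (i) and a path in case (ii). The second adds at most $k$ columns, each joined to two rows already present.
- For one array from each route, the support consists of $h$ cycles sharing only $a$, or of $h+1$ internally disjoint paths from $a$ to $b$.

Since the code corrects this support, the images of the chosen arrays under $\phi$ are linearly independent.

Choose $\lambda\in\mathbb F_q^{k+1}$ uniformly at random. For a given route, let $X$ count its arrays $w$ with $\lambda\cdot\phi(w)=0$. These $R$ events have probability $1/q$ and are pairwise independent. By Cauchy–Schwarz,

$$\Pr[X=0]\le1-\frac{(\mathbb EX)^2}{\mathbb E[X^2]}=\frac{q-1}{R+q-1}.$$

A nonzero $\lambda$ cannot be orthogonal to a basis, so it has $X=0$ on some route. Therefore

$$\frac{q-1}{q}\le\Pr[\lambda\ne0]\le(k+1)\,\frac{q-1}{R+q-1},$$

which rearranges to $q\ge(R-1)/k$. ∎
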